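\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{Endomorphisms and the non-lc locus: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 13H15, 14E30}
\keywords{endomorphism, non-lc locus, divisorial valuation, trace map}

\begin{document}

\begin{abstract}
Let $f$ be a finite surjective endomorphism of a normal variety $X$ with $\Q$-Cartier canonical divisor. Broustet and H\"oring showed that, after iteration, each component of the non-lc locus is totally invariant, does not lie in the ramification divisor, and carries the whole degree of $f$. We give a short proof of this theorem and of its version for pairs. Apart from a log resolution, it uses only basic commutative algebra.
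\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $X$ be a normal complex variety. By an endomorphism of $X$ we mean a finite surjective morphism $f\colon X\to X$ with $\deg(f)>1$, and we call a closed set $Z\subset X$ totally invariant if $f^{-1}(Z)=Z$ as sets. Wahl \cite{Wah90} discovered that a normal surface singularity with an endomorphism is log-canonical; other proofs are due to Favre \cite{Fav10} and Nakayama \cite{Nak23}. Boucksom, de Fernex and Favre \cite[Thm.B]{BDF12} and Fulger \cite{Ful11} extended this to isolated $\Q$-Gorenstein singularities of any dimension, by attaching a volume to the singularity.

Non-isolated singularities can be arbitrarily bad, as one sees by taking a product with an elliptic curve. The theorem of Broustet and H\"oring says that, as far as degrees are concerned, such products are typical.

\begin{theorem}\label{thm:main} \cite[Thm.1.2]{BH14}
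Let $f$ be an endomorphism of a normal variety $X$ whose canonical divisor is $\Q$-Cartier. Some iterate of $f$ leaves every irreducible component of $\Nlc(X)$ totally invariant. If a component $Z$ is totally invariant under $f$, then the ramification divisor of $f$ does not contain $Z$, and
$$
\deg(f|_Z)=\deg(f).
$$
\end{theorem}

Recall that an endomorphism of a projective variety is polarised if $f^*H\sim mH$ for some ample divisor $H$. Such a map has smaller degree on every proper invariant subvariety, so one obtains:

\begin{corollary}\label{cor:main} \cite[Cor.1.3]{BH14}
A normal projective variety with $\Q$-Cartier canonical divisor and a polarised endomorphism is log-canonical.
\end{corollary}

We know of two approaches to Theorem \ref{thm:main}. The original one lifts $f$ to the log-canonical model of $X$, whose existence \cite{OX12} rests on the minimal model program. The second is due to Yoshikawa \cite[Thm.5.1]{Yos22}, who carries the volume of \cite{BDF12} over to the generic point of $Z$. It avoids the minimal model program, but it requires nef envelopes of $b$-divisors, their intersection numbers and behaviour under finite maps, and Izumi's theorem. The proof in this note needs none of these tools.

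\subsection{Technique and generalisations}

Total invariance follows, as in \cite{BH14}, from the transformation rule for log discrepancies. The rest of the argument consists of two observations. Let $\fm$ be the maximal ideal of $\sO_{X,Z}$.

First, among the divisorial valuations with centre $Z$ and $v(\fm)=1$ there is one of smallest log discrepancy, and this minimum is negative. One chain of inequalities then shows that $Z$ is not in the ramification divisor, and that every extension $w$ of this valuation along every iterate $f^n$ again satisfies $w(\fm)=1$.

Second, it follows that the trace map of $f^n$ sends $\fm^k$ into the ideal $\{v\geq k\}$. Comparing colengths gives $\deg(f)^n\leq C\deg(f|_Z)^n$ with $C$ independent of $n$.

A boundary causes no extra work, so we prove the theorem in the general form given by Broustet and H\"oring. Theorem \ref{thm:main} is the case $\Delta=0$.

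\begin{theorem}\label{thm:pair} \cite[Thm.1.4]{BH14}
Let $f$ be an endomorphism of a normal variety $X$, and let $\Delta$ be a totally invariant reduced divisor with $K_X+\Delta$ $\Q$-Cartier. Some iterate of $f$ leaves every irreducible component of $\Nlc(X,\Delta)$ totally invariant. If a component $Z$ is totally invariant under $f$, then the logarithmic ramification divisor $R_\Delta$ does not contain $Z$, and
$$
\deg(f|_Z)=\deg(f).
$$
\end{theorem}

The iterates of $f$ satisfy the same hypotheses, so the last sentence applies to them as well. We do use that $K_X+\Delta$ is $\Q$-Cartier; for $\Delta=0$, Yoshikawa's theorem holds without this assumption, and we do not reprove that extension. The sources of the individual ideas are given before the lemmas and in Remarks \ref{rem:favre} and \ref{rem:volume}.

\section{Notation and basic results}

Varieties are integral, separated and of finite type over $\C$. We follow \cite{KM98} for the terminology on pairs and \cite{Mat86} for commutative algebra. The length of a module is denoted by $\ell$.

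\subsection{Singularities of pairs}

Let $X$ be a normal variety and $\Delta$ a reduced divisor with $K_X+\Delta$ $\Q$-Cartier. A \emph{divisorial valuation} on $X$ is a valuation $v=t\ord_E$ of $\C(X)$, where $t>0$ is rational and $E$ is a prime divisor on a normal variety $Y$ with a proper birational morphism $\mu\colon Y\to X$. Its \emph{centre} is $c(v):=\mu(E)$. Writing $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$, its \emph{log discrepancy} is
$$
A(v):=t\,(1-\mult_E\Delta_Y).
$$
The value of $v$ on an ideal is the minimum of its values on the elements. For a $\Q$-Cartier divisor $D$ we set $v(D):=t\mult_E\mu^*D$. If $D$ is effective then $v(D)\geq0$, with equality exactly when $c(v)\not\subset D$.

The pair is log-canonical (lc) if $A\geq0$, and $\Nlc(X,\Delta)$ is the complement of the largest open set on which it is lc. We use the existence of log resolutions and the following standard fact \cite[Cor.2.31]{KM98}.
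\begin{equation}\label{eq:snc}
\parbox{0.85\textwidth}{If $Y$ is smooth and $B$ is a $\Q$-divisor with simple normal crossing support and coefficients in $(-\infty,1]$, then all log discrepancies of $(Y,B)$ are nonnegative.}
\end{equation}
Thus, on a log resolution, $\Nlc(X,\Delta)$ is the image of the components of $\Delta_Y$ with coefficient greater than one. It is also the union of the centres of all divisorial valuations with $A(v)<0$.

\begin{lemma}\label{lem:extremal}
Let $Z$ be an irreducible component of $\Nlc(X,\Delta)$, and let $\fm$ be the maximal ideal of $\sO_{X,Z}$. There is a number $\lambda>0$ such that
$$
A(w)\geq-\lambda\,w(\fm)
$$
for every divisorial valuation $w$ with centre $Z$, with equality for at least one of them.
\end{lemma}

\begin{proof}
Let $\mu\colon Y\to X$ be a log resolution of $(X,\Delta)$ and of the ideal of $Z$, and write $\mathcal I_Z\cdot\sO_Y=\sO_Y(-F)$. We may shrink $X$ around the generic point of $Z$, so we assume that the image of each component of $\Delta_Y$ contains $Z$. Let $E_1,\dots,E_r$ be the components of $\Delta_Y$ with coefficient $b_i>1$; there is at least one. From $Z\subset\mu(E_i)\subset\Nlc(X,\Delta)$ we get $\mu(E_i)=Z$, so $m_i:=\mult_{E_i}F$ is positive. Set
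$$
\lambda:=\max_i\frac{b_i-1}{m_i}.
$$
All coefficients of $\Delta_Y-\lambda F$ are at most one. The log discrepancy of $w$ for this divisor is $A(w)+\lambda w(\fm)$, which is therefore nonnegative by \eqref{eq:snc}. It vanishes for $\ord_{E_i}$ if $i$ realises the maximum.
\end{proof}

It is well known that a divisorial valuation has positive volume in the sense of \cite{ELS03}. Here is a direct argument.

\begin{lemma}\label{lem:growth}
Let $v$ be a divisorial valuation whose centre $Z$ has codimension $p$. Set $\sO:=\sO_{X,Z}$ and $\fa_k:=\{h\in\sO\mid v(h)\geq k\}$. There is a number $q>0$ such that
$$
\ell(\sO/\fa_k)\geq\frac{1}{p!}\Big(\frac kq\Big)^{p}\qquad\text{for all real } k>0.
$$
\end{lemma}

\begin{proof}
The residue field $\C(E)$ of $v$ has transcendence degree $p-1$ over $\C(Z)=\sO/\fm$. Lift a transcendence basis to $\C(X)$ and write the lifts with a common denominator, as $x_1/x_p,\dots,x_{p-1}/x_p$ with $x_1,\dots,x_p\in\fm\setminus\{0\}$. All the $x_i$ have the same value $q>0$.

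Let $P$ be a homogeneous polynomial of degree $j$ with coefficients in $\sO$, not all in $\fm$. By algebraic independence $P(x_1,\dots,x_p)/x_p^j$ has nonzero residue, so $v(P(x_1,\dots,x_p))=jq$. In other words, the monomials of degree $j$ in the $x_i$ are linearly independent in the $\C(Z)$-vector space $\fa_{jq}/\{h\in\sO\mid v(h)>jq\}$. Summing over $0\leq j<k/q$ we obtain
$$
\ell(\sO/\fa_k)\geq\binom{\lceil k/q\rceil+p-1}{p}\geq\frac{(k/q)^p}{p!}.\qedhere
$$
\end{proof}

\subsection{Logarithmic ramification formula}

From now on $X$, $\Delta$ and $f$ are as in Theorem \ref{thm:pair}. Let $R$ be the ramification divisor of $f$ and set $R_\Delta:=R+\Delta-f^*\Delta$, so that
\begin{equation}\label{eq:ram}
K_X+\Delta=f^*(K_X+\Delta)+R_\Delta .
\end{equation}
In particular $R_\Delta$ is $\Q$-Cartier. It is also effective: since $f^{-1}(\Delta)=\Delta$, a prime divisor with ramification index $r$ has coefficient $(r-1)+1-r=0$ in $R_\Delta$ if it lies in $\Delta$, and $r-1$ otherwise.

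An \emph{extension of $v$ along $f$} is a valuation $w$ of $\C(X)$ with $w(f^*h)=v(h)$ for all $h\in\C(X)$. Note that we do not rescale $w$. The next lemma is classical, cf.\ \cite[Prop.5.20]{KM98} and \cite[Lemma 3.2]{Yos26}.

\begin{lemma}\label{lem:extension}
Let $v$ be a divisorial valuation on $X$.
\begin{enumerate}
\item[a)] Every extension $w$ of $v$ along $f$ is a divisorial valuation on $X$, with $f(c(w))=c(v)$ and
$$
A(w)=A(v)-w(R_\Delta).
$$
\item[b)] The set $f^{-1}(c(v))$ is the union of the centres of these extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K\subset L$ for the field extension given by $f^*$.

a) We may assume that $v=\ord_E$, with $E$ on a model $\mu\colon Y\to X$. Let $g\colon Y'\to Y$ be the normalisation of $Y$ in $L$. There is a proper birational morphism $\mu'\colon Y'\to X$ with $f\circ\mu'=\mu\circ g$. The extensions of $v$ are the valuations $\frac1r\ord_{E'}$, where $E'$ is a prime divisor over $E$ and $r$ is its ramification index. This proves the first two assertions. By \eqref{eq:ram},
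$$
K_{Y'}-\mu'^*(K_X+\Delta)=(K_{Y'}-g^*K_Y)+g^*\big(K_Y-\mu^*(K_X+\Delta)\big)-\mu'^*R_\Delta .
$$
Taking coefficients along $E'$ gives
$$
A(\ord_{E'})-1=(r-1)+r(A(v)-1)-\ord_{E'}(R_\Delta).
$$
Add one and divide by $r$.

b) Let $M$ be a Galois closure of $L/K$ and let $\pi\colon\bar X\to X$ be the normalisation in $M$ of the source of $f$. Extend $v$ to a valuation $\bar v$ of $M$. Its centre $C\subset\bar X$ maps onto $c(v)$. Since $X$ is normal, $\mathrm{Gal}(M/K)$ acts transitively on the fibres of $f\circ\pi$ \cite[Thm.9.3]{Mat86}. Hence $f^{-1}(c(v))$ is the union of the sets $\pi(\sigma(C))$ with $\sigma\in\mathrm{Gal}(M/K)$. Each of these is the centre of the restriction to $L$ of a conjugate of $\bar v$. The other inclusion follows from a).
\end{proof}

\subsection{Endomorphisms and the non-lc locus}

The following replaces the induction on dimension in \cite[Lemma 2.10]{BH14}.

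\begin{lemma}\label{lem:invariance}
Let $W\subset X$ be a closed set with $f^{-1}(W)\subset W$. Then some iterate of $f$ leaves every irreducible component of $W$ totally invariant. This applies to $W=\Nlc(X,\Delta)$.
\end{lemma}

\begin{proof}
The decreasing sequence of closed sets $f^{-n}(W)$ is eventually constant. Since $f$ is surjective, it follows that $f^{-1}(W)=W$ and $f(W)=W$. So each of the finitely many components $W_i$ is the image of a component. Thus $f$ permutes them, and after iterating we have $f(W_i)=W_i$ for all $i$. Let $T$ be an irreducible component of $f^{-1}(W_i)$. It lies in some $W_j$, and $f(T)=W_i$ by the going-down theorem \cite[Thm.9.4]{Mat86}. Therefore $W_i\subset f(W_j)=W_j$, so $j=i$ and $f^{-1}(W_i)=W_i$.

Finally, if $A(v)<0$, then every extension $w$ of $v$ has $A(w)<0$ by Lemma \ref{lem:extension} a). By part b) we get $f^{-1}(c(v))\subset\Nlc(X,\Delta)$, which proves the last assertion.
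\end{proof}

\section{Proofs of the main results}

\begin{proposition}\label{prop:main}
Let $Z$ be a totally invariant irreducible component of $\Nlc(X,\Delta)$, and let $\fm$ be the maximal ideal of $\sO_{X,Z}$. Then $Z\not\subset R_\Delta$. Moreover there is a divisorial valuation $v$ with centre $Z$ such that, for every $n\geq1$, every extension $w$ of $v$ along $f^n$ has centre $Z$ and satisfies $w(\fm)=1$.
\end{proposition}

\begin{remark}\label{rem:favre}
The idea of applying the ramification formula to valuations normalised by $v(\fm)=1$ comes from Favre's treatment of surfaces \cite[Thm.B]{Fav10}. He notes there that it handles ramified endomorphisms of isolated $\Q$-Gorenstein singularities in every dimension, while his argument in the unramified case is two-dimensional. The last assertion of the proposition is what lets us treat that case too.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:main}]
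Take $\lambda$ as in Lemma \ref{lem:extremal}, and a valuation $v$ for which equality holds, scaled so that $v(\fm)=1$ and $A(v)=-\lambda$. Let $w$ be an extension of $v$ along $f$. Its centre lies in $f^{-1}(Z)=Z$ and maps onto $Z$, so it equals $Z$. Since $f^*\fm\subset\fm$, we have $w(\fm)\leq v(\fm)=1$. Lemmas \ref{lem:extremal} and \ref{lem:extension} now give
$$
-\lambda\;\leq\;-\lambda\,w(\fm)\;\leq\;A(w)\;=\;-\lambda-w(R_\Delta)\;\leq\;-\lambda .
$$
Hence $w(\fm)=1$ and $w(R_\Delta)=0$, and the latter means that $Z\not\subset R_\Delta$. The choice of $v$ did not involve $f$, so the same argument applies to $f^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
After Lemma \ref{lem:invariance} and Proposition \ref{prop:main}, it remains to compare $d:=\deg(f)$ with $d_Z:=\deg(f|_Z)$ for a totally invariant component $Z$. Let $v$ be the valuation of Proposition \ref{prop:main}, and let $\sO$, $\fa_k$, $p$ and $q$ be as in Lemma \ref{lem:growth}.

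Fix $n\geq1$. We view $(f^n)^*$ as an inclusion of local rings $(\sO,\fm)\subset(\sO',\fm')$, where $\sO'$ is a second copy of $\sO$. Because $Z$ is totally invariant, $\sO'$ is a finite $\sO$-module. The extension $K\subset L$ of fraction fields has degree $N:=d^n$, and the extension of residue fields has degree $d_Z^n$. Since $\sO$ is normal, the trace $\Tr\colon L\to K$ maps $\sO'$ into $\sO$.

\smallskip
{\em Step 1. The trace maps $\fm'^k$ into $\fa_k$ for every integer $k\geq1$.}
Extend $v$ to a valuation $\bar v$ of a Galois closure $M$ of $L/K$. For every $K$-embedding $\sigma\colon L\to M$, the valuation $\bar v\circ\sigma$ is an extension of $v$ along $f^n$. By Proposition \ref{prop:main} it is at least $k$ on $\fm'^k$. So for $h\in\fm'^k$ we have
$$
v(\Tr h)=\bar v\Big(\sum_\sigma\sigma(h)\Big)\geq k .
$$

\smallskip
{\em Step 2. Comparing lengths.}
Choose a basis $b_1,\dots,b_N\in\sO'$ of $L$ over $K$. Let $b_1^*,\dots,b_N^*$ be the dual basis for the trace form, and choose $s\in\sO\setminus\{0\}$ with $sb_j^*\in\sO'$ for all $j$. By Step 1 there is a well-defined $\sO$-linear map
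$$
\sO'/\fm'^k\longrightarrow(\sO/\fa_k)^{\oplus N},\qquad h\longmapsto\big(\Tr(b_1h),\dots,\Tr(b_Nh)\big).
$$
It sends $sb_j^*$ to $s$ times the $j$-th standard generator. Its image therefore contains $N$ copies of $s\cdot(\sO/\fa_k)\simeq\sO/\fa_{k-v(s)}$. As an $\sO$-module, its source has length $d_Z^n\,\ell(\sO/\fm^k)$. Using Lemma \ref{lem:growth} we obtain, for all integers $k>v(s)$,
\begin{equation}\label{eq:length}
d_Z^n\,\ell(\sO/\fm^k)\;\geq\;d^n\,\ell(\sO/\fa_{k-v(s)})\;\geq\;\frac{d^n}{p!}\Big(\frac{k-v(s)}{q}\Big)^{p}.
\end{equation}

\smallskip
{\em Step 3. Conclusion.}
The Hilbert--Samuel function satisfies $\ell(\sO/\fm^k)=e\,k^p/p!+O(k^{p-1})$, where $e$ is the multiplicity of $\sO$ \cite[\S14]{Mat86}. Keep $n$, and hence $s$, fixed. Dividing \eqref{eq:length} by $k^p/p!$ and letting $k\to\infty$ yields
$$
d^n\leq e\,q^p\,d_Z^n .
$$
The numbers $e$, $q$ and $p$ do not depend on $n$, so $d\leq d_Z$.

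For the opposite inequality take $n=1$, and choose $b\in\sO'$ whose residue generates $\sO'/\fm'$ over $\sO/\fm$. The minimal polynomial of $b$ over $K$ is monic of degree at most $d$, and its coefficients lie in the normal ring $\sO$. Reducing it modulo $\fm$ shows that $d_Z\leq d$.
\end{proof}

\begin{remark}\label{rem:volume}
Bounding a degree by a ratio of local volumes is the principle behind \cite{Wah90,BDF12,Ful11,Yos22}. The difference here is that Proposition \ref{prop:main} lets us work with the ideals of a single divisorial valuation and the powers of $\fm$, so no invariant of the singularity has to be constructed. Comparing colengths in a finite extension through its generic rank and its trace is a familiar device; see \cite{JS19}, and \cite{Liu26} for a related estimate on valuation ideals.
\end{remark}

We end with the application to polarised endomorphisms, which contains Corollary \ref{cor:main}. Recall that an lc centre of an lc pair is the centre of a divisorial valuation with $A(v)=0$. There are finitely many, since they are the images of the strata of the coefficient-one part of $\Delta_Y$ on a log resolution.

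\begin{corollary} \cite[Cor.3.3]{BH14}
In the situation of Theorem \ref{thm:pair}, assume that $X$ is projective and $f$ is polarised. Then $(X,\Delta)$ is log-canonical. Some iterate of $f$ leaves every lc centre totally invariant, and $R_\Delta$ contains no totally invariant lc centre.
\end{corollary}

\begin{proof}
Let $f^*H\sim mH$ with $H$ ample. By the projection formula, $f$ has degree $m^{\dim Z}$ on every totally invariant subvariety $Z$, including $X$ itself. In particular $m>1$, and $\deg(f|_Z)<\deg(f)$ when $Z\neq X$. The same holds for the iterates, so $\Nlc(X,\Delta)$ is empty by Theorem \ref{thm:pair}.

If $A(v)=0$, then every extension $w$ of $v$ satisfies $0\leq A(w)=-w(R_\Delta)\leq0$. By Lemma \ref{lem:extension}, the preimage of an lc centre is thus a union of lc centres of the same dimension, none of which lies in $R_\Delta$. It remains to apply Lemma \ref{lem:invariance} to the union of the lc centres of each given dimension.
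\end{proof}

\end{document}
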